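\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\bt}{{\boldsymbol{\tau}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{The Uniform Mordell--Lang Theorem Modulo Rational Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over an arbitrary field $K$ of characteristic $0$. We prove a uniform Mordell--Lang theorem for groups that have finite rank $\rho$ modulo $A(K)$, and whose own rank may be infinite. Up to $c^{1+\rho}$ translations, the points of such a group on a subvariety $X$ lie on cosets in $X$ defined over extensions of $K$ of degree at most $c$. The constant $c$ depends only on $\dim A$ and $\deg X$. Assuming Vojta's conjecture, of which a proof was recently announced, we deduce that the Mordell--Weil rank over a number field of bounded degree can be subtracted from the exponent in the theorem of Gao--Ge--K\"uhne.
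\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We fix an algebraically closed field $F$ of characteristic $0$ and a subfield $K\subseteq F$. No condition is put on $K$: it may be a number field, but also $\Q^{\mathrm{ab}}$, $\Q_p$ or $\Qbar$. Let $A$ be an abelian variety over $F$ with an ample line bundle $L$. By a \emph{coset} we mean a translate of an abelian subvariety, possibly a point. The degree of a closed subset is the sum of the $L$-degrees of its irreducible components. The rank of an abelian group $\Lambda$ is $\rk\Lambda=\dim_\Q(\Lambda\otimes\Q)$.

Our main result is a Mordell--Lang theorem in which the $K$-rational points do not count towards the rank.

\begin{thm}[Uniform Mordell--Lang modulo rational points]\label{ThmMain}
For all integers $g,d\ge 1$ there is a constant $c=c(g,d)$ such that the following holds. Suppose that $A$ is defined over $K$ and $\dim A\le g$. Let $X\subseteq A$ be a closed subset over $F$ with $\deg_L X\le d$, and let $\Gamma\subseteq A(F)$ be a subgroup with
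\[
\rho:=\rk\,\Gamma/(\Gamma\cap A(K))<\infty .
\]
Then there are $x_1,\dots,x_N\in\Gamma$, with $N\le c^{1+\rho}$, such that every point of $X(F)\cap\Gamma$ lies on a coset $x_i+C\subseteq X$ with $C$ defined over an extension of $K$ of degree at most $c$.
\end{thm}

The typical group here is
\[
\Gamma=\{P\in A(F): nP\in A(K)+\mathbb{Z}\gamma_1+\dots+\mathbb{Z}\gamma_\rho\ \text{for some } n\ge1\},
\]
with arbitrary $\gamma_j\in A(F)$. Its rank can be uncountable. The coset $C$ must be allowed to depend on the point, since $X(K)$ can be Zariski dense in $X$. Extensions of $K$ arise naturally: if $X=[2]^{-1}Y$, then $X(F)\cap\Gamma$ contains the halves of all points of $Y(K)$.

For groups of finite rank, the Mordell--Lang conjecture was proved by Faltings \cite{Fal94}, after work of Raynaud, Hindry and Vojta. Its uniform version is due to Dimitrov--Gao--Habegger \cite{DGH21} and K\"uhne \cite{Kuh21} for curves, and to Gao--Ge--K\"uhne \cite{GGK} in general; we recall it as Theorem~\ref{ThmGGK}. Han--Luo--Yu \cite{HLY26} have extended it to semiabelian varieties. In all these bounds the exponent involves the full rank of $\Gamma$.

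Groups of finite rank modulo constants have been studied mainly for algebraically closed $K$, where derivations of $F/K$ are available. This is the setting of Buium \cite{Bui92}, Hrushovski \cite{Hru96} and Hrushovski--Pillay \cite{HP00}. For linear equations in tori, it is also the setting of Bombieri--Mueller--Zannier \cite{BMZ01} and Evertse--Zannier \cite{EZ08}. These are the closest predecessors of Theorem~\ref{ThmMain} that we know. Derivations vanish on algebraic extensions, so they give no information when, for instance, $K=\Q^{\mathrm{ab}}$ and $F=\Qbar$. What is new in Theorem~\ref{ThmMain} is that $K$ is arbitrary, and that the degrees of the extensions are bounded independently of $K$, $A$ and $\rho$.

\subsection{The Ueno locus and the case of curves}
Write $X^\circ$ for the set of points of $X$ lying on no positive-dimensional coset contained in $X$. Its complement in $X$ is the \emph{Ueno locus}. By passing to quotients of $A$, we reduce Theorem~\ref{ThmMain} to the following special case.

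\begin{thm}\label{ThmOpen}
In the situation of Theorem~\ref{ThmMain}, there are $x_1,\dots,x_N\in\Gamma$, with $N\le c^{1+\rho}$, such that every $P\in X^\circ(F)\cap\Gamma$ satisfies $[K(P-x_i):K]\le c$ for some $i$.
\end{thm}

For curves, the proof gives finiteness statements for these groups of infinite rank.

\begin{cor}\label{CorCurves}
In the situation of Theorem~\ref{ThmMain}, let $X$ be an irreducible curve that is not a coset.
\begin{enumerate}
\item[(i)] If no translate of $X$ is defined over an extension of $K$ of degree at most $c$, then $\#X(F)\cap\Gamma\le c^{1+\rho}$.
\item[(ii)] If $X$ is defined over $K$, then at most $c^{1+\rho}$ points $P\in X(F)\cap\Gamma$ have $[K(P):K]>c$.
\end{enumerate}
\end{cor}

\subsection{Removing the Mordell--Weil rank}
Over number fields there is a second uniformity statement, of a different shape. Caporaso--Harris--Mazur \cite{CHM97} showed that the Bombieri--Lang conjecture bounds the number of rational points on a curve with no reference to the rank. Abramovich--Voloch \cite{AV96} and Abramovich \cite{Abr97} extended this to higher dimension. These bounds depend on the degree of the field of definition of the points. They therefore do not apply to division groups, and they deteriorate when a single point of large degree is adjoined to $A(K)$.

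Theorem~\ref{ThmOpen} allows us to merge the two kinds of uniformity. We use Vojta's conjecture in the form of \cite[Conj.~2.1]{Voj98}, with empty divisor. Heights are absolute, and $\mathrm{d}(x)=[k(x):\Q]^{-1}\log|\operatorname{disc}k(x)|$.

\begin{conj}[Vojta]\label{ConjVojta}
Let $W$ be a smooth projective variety over a number field $k$, with canonical class $K_W$ and an ample class $H$. Given $r\ge1$ and $\varepsilon>0$, there is a proper closed $Z\subsetneq W$ such that
\[
h_{K_W}(x)\le \mathrm{d}(x)+\varepsilon h_H(x)+O(1)
\]
for all $x\in (W\setminus Z)(\Qbar)$ with $[k(x):k]\le r$.
\end{conj}

In the next theorem, neither $A$ nor $X$ needs to be defined over $\Qbar$.

\begin{thm}\label{ThmRankFree}
Assume Conjecture~\ref{ConjVojta}. For all integers $g,d,e\ge1$ there is a constant $c=c(g,d,e)$ such that the following holds. Suppose that $[K:\Q]\le e$ and $\dim A\le g$. Let $A_0\subseteq A$ be an abelian subvariety equipped with a model over $K$, and suppose that $A_0=A$ or $\deg_LA_0\le d$. Let $X\subseteq A$ be closed with $\deg_LX\le d$, and let $\Gamma\subseteq A(F)$ be a subgroup of finite rank. Then $X(F)\cap\Gamma$ is covered by at most
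\[
c^{\,1+\rk\Gamma-\rk(\Gamma\cap A_0(K))}
\]
cosets contained in $X$.
\end{thm}

For $A_0=0$ this is the theorem of \cite{GGK}. For $A_0=A$ and $\Gamma=A(K)$ it is the uniformity of \cite{CHM97,AV96,Abr97} for subvarieties of abelian varieties. For the division group of $A(K)$, it bounds the number of cosets in terms of $g$, $d$ and $[K:\Q]$ alone.

A proof of Vojta's conjecture was announced by OpenAI in December 2026 \cite{Ope26}. We have examined neither that proof nor its exact formulation, so we keep Conjecture~\ref{ConjVojta} as a hypothesis. Theorems~\ref{ThmMain} and~\ref{ThmOpen} and Corollary~\ref{CorCurves} are unconditional.

These results fall short of two central problems in the subject. They do not improve the exponential dependence on the remaining rank, and they say nothing about the relative Bogomolov conjecture. They also use the theorem of \cite{GGK} as an input and give no new proof of it.

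\subsection{Ideas of the proof}
Comparing a point with its conjugates is a classical device, both for division points and for unit equations. We combine it with the difference map of Faltings and Zhang \cite{Zha98}. For $\tau_1,\dots,\tau_{g+1}\in\Aut(F/K)$, the homomorphism
\[
P\longmapsto(\tau_1P,\dots,\tau_{g+1}P)\quad\text{modulo the diagonal}
\]
kills $A(K)$. The image of $\Gamma$ thus has rank at most $\rho$, and \cite{GGK} applies to it.

Two difficulties remain. First, the image of $\prod_i\tau_iX$ can contain large cosets even if $X$ contains none. A dimension count shows that the direction of each coset that matters meets some factor of $A^{g+1}$ in a finite group (Lemma~\ref{LemmaFiniteFactor}).

Second, no single choice of the $\tau_i$ need suit all points, because a point of finite degree is fixed by many automorphisms. We therefore draw the $\tau_i$ at random, and then draw the one belonging to that factor a second time. The Cauchy--Schwarz inequality produces two automorphisms $\sigma,\sigma'$ for which $\sigma P-\sigma'P$ takes at most $c^{1+\rho}$ values on a fixed proportion of the points. This proportion does not depend on $\rho$, which is why the degree bound does not either. Each value confines $P$ to a smaller subvariety, and we conclude by induction.

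\subsection{Outline of the article}
In \S\ref{SecPrelim} we collect boundedness statements and make the first reductions. In \S\ref{SecConj} we apply the theorem of \cite{GGK} to tuples of conjugates. In \S\ref{SecMain} we carry out the random choice and prove Theorems~\ref{ThmMain} and~\ref{ThmOpen} and Corollary~\ref{CorCurves}. In \S\ref{SecRankFree} we treat abelian varieties that do not descend to a small extension of $K$, and prove Theorem~\ref{ThmRankFree}. Appendix~\ref{AppVojta} contains the two consequences of Vojta's conjecture needed there.

\section{Preliminaries on bounded families}\label{SecPrelim}

A quantity is \emph{bounded} if it is bounded in terms of $g$ and $d$, and also of $e$ where $e$ occurs. The letter $c$ denotes a bounded positive integer that may change from one occurrence to the next. Products of abelian varieties carry the product polarization.

\subsection{Sets of bounded complexity}
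Let $(A,L)$ have bounded dimension and degree. Then $L^{\otimes3}$ embeds $A$ in a projective space of bounded dimension. The graph of addition, like every closed set of bounded degree, is cut out by boundedly many forms of bounded degree.

A constructible set has \emph{bounded complexity} if it is a union of boundedly many sets $V\setminus W$, with $V$ and $W$ closed of bounded degree. By quantifier elimination for algebraically closed fields, a set defined from such sets by a formula of bounded length again has bounded complexity. Its closure then has bounded degree. In particular, if it is finite, its cardinality is bounded. We use this freely for images, intersections and stabilizers.

\begin{lemma}\label{LemmaBounded}
Let $(A,L)$ have bounded dimension and degree.
\begin{enumerate}
\item[(i)] $A$ has boundedly many algebraic subgroups of bounded degree.
\item[(ii)] If $X\subseteq A$ is closed of bounded degree, then the maximal cosets in $X$ have bounded degree, and $X^\circ$ has bounded complexity.
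\item[(iii)] If $B\subseteq A$ is an abelian subvariety of bounded degree, then $A/B$ has an ample line bundle for which $A/B$ and the graph of $A\to A/B$ have bounded degree.
\item[(iv)] $\NS(A)$ contains boundedly many nef classes of bounded $L$-degree.
\end{enumerate}
\end{lemma}

\begin{proof}
For connected subgroups, (i) is \cite[Prop.~4.1]{Rem00}, and the first assertion of (ii) is \cite[Thm.~1]{Bog80}; both are used in this form in \cite[\S7.4]{GGK}. A subgroup with $n$ components is the sum of its identity component and a subgroup of $A[n]$, which completes (i). The Ueno locus is the union of the sets $\{z:z+B\subseteq X\}$ for boundedly many $B\neq0$ of bounded degree, which completes (ii).

The triples $(A,L,B)$ in (iii) are fibers of finitely many families over $\Q$. After stratifying the bases, the quotients form abelian schemes with relatively ample line bundles, and the degrees in question are constant on each stratum.

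For (iv), if $N$ is nef then $N+L$ is ample, hence the class of an effective divisor. The effective divisors of bounded degree on $A$ are parametrized by a Chow variety with boundedly many components, and the class is constant on each component.
\end{proof}

\subsection{Covering by cosets}
The following theorem is our only Diophantine input before \S\ref{SecRankFree}.

\begin{thm}[{\cite[Thm.~1.1]{GGK}}]\label{ThmGGK}
Let $V$ be a closed subset of a polarized abelian variety $(A,L)$ over $F$, and let $\Lambda\subseteq A(F)$ be a subgroup of finite rank. Then $V(F)\cap\Lambda$ is covered by at most $c(\dim A,\deg_LV)^{1+\rk\Lambda}$ cosets contained in $V$.
\end{thm}

We apply it to constructible sets by means of the next lemma.

\begin{lemma}\label{LemmaConstructible}
Let $Z=\bigcup_{j=1}^n(V_j\setminus W_j)$ with $V_j,W_j\subseteq A$ closed, and let $\Lambda\subseteq A(F)$. Suppose that each $V_j(F)\cap\Lambda$ is covered by $N$ cosets contained in $V_j$. Then $Z\cap\Lambda$ is covered by at most $nN$ cosets $C$ such that $C$ is maximal in some $V_j$ and $C\cap Z$ is dense in $C$.
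\end{lemma}

\begin{proof}
Enlarge the given cosets to maximal cosets of $V_j$, and discard those contained in $W_j$. For each remaining $C$, the set $C\setminus W_j\subseteq Z$ is dense in $C$.
\end{proof}

\subsection{Conjugation}\label{SubsecConj}
Put $G=\Aut(F/K)$. For $\tau\in G$ and a variety $V$ over $F$, let $\tau V$ be the conjugate variety and $\tau\colon V(F)\to(\tau V)(F)$ the natural bijection. For an abelian variety, this bijection is a group isomorphism that respects cosets and Ueno loci. If $V$ has a model over $K$, then $\tau V=V$, and the $G$-orbit of $P\in V(F)$ has $[K(P):K]$ elements. This number is infinite if $P$ is transcendental.

Let $B$ and $B'$ be abelian varieties over $K$ of bounded dimension. Then $G$ acts on the lattices $\operatorname{Hom}(B_F,B'_F)$ and $\NS(B_F)$ through a finite Galois group. The lattices have bounded rank, so by Minkowski's theorem the action becomes trivial over an extension of $K$ of bounded degree. If it is trivial on $\operatorname{End}(B_F)$, then all abelian subvarieties of $B_F$ are defined over $K$.

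In all our theorems we may replace $K$ by an extension of bounded degree. This does not increase the rank modulo rational points, and it changes degrees over $K$ by a bounded factor.

\subsection{First reductions}\label{SubsecReductions}
We call $(A,A_0,X,\Gamma)$ a \emph{bounded datum} if:
\begin{itemize}
\item $(A,L)$ has bounded dimension and bounded degree;
\item $A_0\subseteq A$ is an abelian subvariety of bounded degree with a model over $K$, and $G$ acts trivially on $\operatorname{End}(A_0)$ and $\NS(A_0)$;
\item $X\subseteq A$ is closed of bounded degree;
\item $\Gamma\subseteq A(F)$ is a subgroup of finite \emph{relative rank} $\rho=\rk\,\Gamma/(\Gamma\cap A_0(K))$.
\end{itemize}
Theorems~\ref{ThmMain} and~\ref{ThmOpen} concern the case $A_0=A$. Both of the following operations preserve this case. After each of them we enlarge $K$ as in \S\ref{SubsecConj}.

\medskip
\noindent\emph{Passing to a subvariety.}
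Let $A'\subseteq A$ be an abelian subvariety of bounded degree, and let $x\in\Gamma$. Write $A_0'$ for the identity component of $A_0\cap A'$. Then
\begin{equation}\label{EqSubdatum}
\bigl(A',\ A_0',\ (X-x)\cap A',\ \Gamma\cap A'(F)\bigr)
\end{equation}
is a bounded datum, by B\'ezout's theorem. Its relative rank is at most $\rho$, because $A_0'(K)$ has finite index in $A_0(K)\cap A'(F)$.

This construction needs no bound on $\deg_LA$, provided that $A_0=A$ or $\deg_LA_0$ is bounded. Now in our theorems we may assume that $X$ is irreducible and contains a point $x\in\Gamma$. The abelian subvariety $A'$ generated by $X-X$ has degree $\ll_g(\deg_LX)^{2g}$, by \cite[Lem.~2.5]{GGK}, and it contains $X-x$. So \emph{it suffices to prove all our results for bounded data}.

\medskip
\noindent\emph{Passing to a quotient.}
For an abelian subvariety $B\subseteq A$, let $\pi_B\colon A\to A/B$ be the projection, and consider the closed set
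\[
X_B=\{z\in A/B:\pi_B^{-1}(z)\subseteq X\}.
\]

\begin{lemma}\label{LemmaQuotient}
For a bounded datum there is a set $\mathcal{B}$ of boundedly many abelian subvarieties of $A$ with the following properties.
\begin{enumerate}
\item[(i)] Every $P\in X(F)$ satisfies $\pi_B(P)\in X_B^\circ(F)$ for some $B\in\mathcal{B}$.
\item[(ii)] For $B\in\mathcal{B}$, the quadruple $(A/B,\pi_B(A_0),X_B,\pi_B(\Gamma))$ is a bounded datum of relative rank at most $\rho$, over an extension of $K$ of bounded degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal{B}$ consist of the directions of the maximal cosets in $X$. By Lemma~\ref{LemmaBounded}, their number and degrees are bounded. If $P+B$ is maximal in $X$, then $\pi_B(P)\in X_B^\circ(F)$, since a positive-dimensional coset through it in $X_B$ would pull back to a larger coset in $X$. This gives (i).

The degree bounds in (ii) follow from Lemma~\ref{LemmaBounded}(iii). The subgroup $A_0\cap B$ of $A_0$ has boundedly many conjugates, by Lemma~\ref{LemmaBounded}(i). So the quotient map $A_0\to\pi_B(A_0)$ is defined over an extension of bounded degree, and it sends $A_0(K)$ to points rational over that extension. The relative rank therefore does not increase.
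\end{proof}

\section{Applying uniform Mordell--Lang to conjugates}\label{SecConj}

From now on $m=g+1$. We regard the factors of a product of abelian varieties as subgroups of the product.

\begin{lemma}\label{LemmaFiniteFactor}
Let $A_1,\dots,A_m$ be abelian varieties, let $X_i\subseteq A_i$ be closed, and let $\Delta\subseteq\prod_iA_i$ be an abelian subvariety of dimension at most $g$. Let $C$ be a coset of an abelian subvariety $H\subseteq\prod_iA_i$. If $C\cap(\Delta+\prod_iX_i^\circ)$ is dense in $C$, then $H\cap A_i$ is finite for some $i$.
\end{lemma}

\begin{proof}
Suppose that the identity component $B_i$ of $H\cap A_i$ is non-zero for every $i$, and put $B=\prod_iB_i\subseteq H$. The constructible set $\Delta+\prod_iX_i^\circ$ contains a dense open subset $O$ of $C$. Choose $z\in O(F)$. Then $O\cap(z+B)$ is dense in $z+B$. Hence
\[
T=\Bigl\{(a,b)\in\Delta\times B:\ z+b-a\in\prod_iX_i^\circ\Bigr\}
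\]
dominates $B$, and $\dim T\ge\dim B$.

The fiber of $T$ over $a\in\Delta$ is the product of the $m$ sets
\[
\{b_i\in B_i:\ z_i-a_i+b_i\in X_i^\circ\}.
\]
None of them is dense in $B_i$, for otherwise the positive-dimensional coset $z_i-a_i+B_i$ would lie in $X_i$ and meet $X_i^\circ$. So each fiber has dimension at most $\dim B-m$. This gives $\dim T\le g+\dim B-m<\dim B$, a contradiction.
\end{proof}

For $\bt=(\tau_1,\dots,\tau_m)\in G^m$ and $P\in A(F)$, put
\[
A_\bt=\prod_{i=1}^m\tau_iA,\qquad \bt P=(\tau_1P,\dots,\tau_mP)\in A_\bt(F).
\]
We polarize $\tau_iA$ by $\tau_iL$.

\begin{prop}\label{PropCover}
Let $(A,A_0,X,\Gamma)$ be a bounded datum and let $\bt\in G^m$. There is a set $\mathcal{C}_\bt$ of at most $c_0^{1+\rho}$ cosets in $A_\bt$, each of degree at most $c_0$, such that:
\begin{enumerate}
\item[(i)] for each $P\in X^\circ(F)\cap\Gamma$, the point $\bt P$ lies on a member of $\mathcal{C}_\bt$;
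\item[(ii)] the direction $H$ of each member meets some factor $\tau_iA$ in a finite group.
\end{enumerate}
Here $c_0$ is bounded, and in particular independent of $\bt$.
\end{prop}

\begin{proof}
Each $\tau_iA$ contains $\tau_iA_0=A_0$. Let $\Delta\subseteq A_\bt$ be the diagonal copy of $A_0$. It has bounded degree, because $\tau_iL$ and $L$ have the same class on $A_0$. Let $q\colon A_\bt\to A_\bt/\Delta$ be the projection, and polarize the target by Lemma~\ref{LemmaBounded}(iii).

The homomorphism $P\mapsto q(\bt P)$ vanishes on $A_0(K)$. Hence the image $\Lambda$ of $\Gamma$ has rank at most $\rho$. The image of $X^\circ(F)$ lies in
\[
Z=q\Bigl(\prod_i(\tau_iX)^\circ\Bigr),
\]
which has bounded complexity. By Theorem~\ref{ThmGGK} and Lemmas~\ref{LemmaConstructible} and~\ref{LemmaBounded}(ii), the set $Z\cap\Lambda$ is covered by $c^{1+\rho}$ cosets of bounded degree, in each of which $Z$ is dense. Let $\mathcal{C}_\bt$ consist of their preimages under $q$. These are cosets, since $\Delta$ is connected, and they have bounded degree. Property (i) holds by construction, and (ii) is Lemma~\ref{LemmaFiniteFactor}.
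\end{proof}

The group $G$ need not be compact. The following standard fact about random walks replaces its Haar measure.

\begin{lemma}\label{LemmaMeasure}
Let $M\ge1$ be an integer, and let $G_1,\dots,G_n\subseteq G$ be subgroups of index greater than $M$, possibly infinite. There is a finitely supported probability measure $\nu$ on $G$ such that $\nu(\tau G_j)\le1/M$ for all $\tau\in G$ and all $j$.
\end{lemma}

\begin{proof}
Choose a finite symmetric set $E\subseteq G$ that contains $1$ and meets more than $M$ cosets of each $G_j$. Let $\Omega_j\subseteq G/G_j$ be the orbit of the base point under the group generated by $E$. Averaging over $E$ defines a self-adjoint operator $Q$ on $\ell^2(\Omega_j)$. Since $1\in E$, its spectrum lies in $[-1+2/\#E,1]$. So $Q^k$ converges strongly to the projection onto the invariant vectors, which are the constant functions in $\ell^2(\Omega_j)$.

Apply this to the indicator function of the base point. Its images under $Q^k$ converge uniformly to $1/\#\Omega_j$, read as $0$ if $\Omega_j$ is infinite. This limit is less than $1/M$. Hence a large convolution power of the uniform measure on $E$ has the required property.
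\end{proof}

\section{Proof of the main theorem (Theorem \ref{ThmMain})}\label{SecMain}

In this section $(A,A,X,\Gamma)$ is a bounded datum. Thus $A_\bt=A^m$ for all $\bt$, and $G$ preserves the degrees of closed subsets of $A$. The \emph{conjugates} of a closed subset are the members of its $G$-orbit.

\subsection{Drawing one conjugate twice}

\begin{prop}\label{PropDrop}
There are bounded integers $M$ and $c$ with the following property. Suppose that $X$ is irreducible. Let $\Sigma\subseteq X^\circ(F)\cap\Gamma$ be a non-empty finite set such that $X-P$ has more than $M$ conjugates for every $P\in\Sigma$. Then there is a closed subset $X'\subsetneq X$ of degree at most $c$ with
\[
\#(\Sigma\cap X'(F))\ge c^{-(1+\rho)}\,\#\Sigma .
\]
\end{prop}

\begin{proof}
Let $c_0$ be as in Proposition~\ref{PropCover}, and fix a set $\mathcal{C}_\bt$ for each $\bt\in G^m$. Let $\iota_i\colon A\to A^m$ be the inclusion of the $i$-th factor. A \emph{type} is a pair $(H,i)$ in which $H\subseteq A^m$ is an abelian subvariety of degree at most $c_0$ and $\iota_i^{-1}(H)$ is finite. By Lemma~\ref{LemmaBounded}(i), there are at most $J$ types, with $J$ bounded. For each type, $\#\iota_i^{-1}(H)\le c_1$ with $c_1$ bounded. We set $M=2J^2$.

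\medskip
\noindent\textbf{Step 1:} \emph{Choice of a type.}
Apply Lemma~\ref{LemmaMeasure} to the stabilizers in $G$ of the sets $X-P$, for $P\in\Sigma$, and let $\nu$ be the resulting measure. Draw $P$ uniformly from $\Sigma$, and draw $\tau_1,\dots,\tau_m$ according to $\nu$, all independently.

Say that $(P,\bt)$ \emph{has type} $(H,i)$ if $\bt P$ lies on a member of $\mathcal{C}_\bt$ with direction $H$. By Proposition~\ref{PropCover}, every pair has at least one type. So some type $(H,i)$ occurs with probability at least $1/J$. We fix it.

\medskip
\noindent\textbf{Step 2:} \emph{Resampling.}
Put $\sigma=\tau_i$. Draw $\sigma'$ according to $\nu$, independently of everything else, and let $\bt'$ be $\bt$ with its $i$-th entry replaced by $\sigma'$.

Condition on $P$ and on the $\tau_j$ with $j\neq i$. The events that $(P,\bt)$ and $(P,\bt')$ have type $(H,i)$ are then independent, and they have the same conditional probability $p$. So both occur with probability
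\[
\mathbb{E}(p^2)\ge\mathbb{E}(p)^2\ge J^{-2}.
\]
On the other hand, by the choice of $\nu$, the probability that $\sigma(X-P)=\sigma'(X-P)$ is at most $1/M=J^{-2}/2$.

We can therefore fix $\bt$ and $\bt'$, together with a subset $\Sigma_1\subseteq\Sigma$ of size at least $\#\Sigma/(2J^2)$, such that every $P\in\Sigma_1$ satisfies:
\begin{enumerate}
\item[(a)] both $(P,\bt)$ and $(P,\bt')$ have type $(H,i)$;
\item[(b)] $\sigma(X-P)\ne\sigma'(X-P)$.
\end{enumerate}

\medskip
\noindent\textbf{Step 3:} \emph{Construction of $X'$.}
For $P\in\Sigma_1$, condition (a) shows that
\[
\iota_i(\sigma P-\sigma'P)=\bt P-\bt'P
\]
lies on one of at most $c_0^{2(1+\rho)}$ fixed cosets of $H$. Each of these meets $\iota_i(A)$ in at most $c_1$ points. So there are $b\in A(F)$ and a non-empty subset $\Sigma_2\subseteq\Sigma_1$ with
\[
\sigma P-\sigma'P=b\quad\text{for all }P\in\Sigma_2,
\qquad
\#\Sigma_2\ge\frac{\#\Sigma}{2J^2c_1c_0^{2(1+\rho)}}.
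\]
Put $X'=X\cap\sigma^{-1}(\sigma'X+b)$. It contains $\Sigma_2$, and it has bounded degree by B\'ezout's theorem. For any $P\in\Sigma_2$, condition (b) gives
\[
\sigma'X+b=\sigma'(X-P)+\sigma P\neq\sigma(X-P)+\sigma P=\sigma X .
\]
Both sides are irreducible of dimension $\dim X$. Hence $X'\neq X$.
\end{proof}

The points excluded from Proposition~\ref{PropDrop} differ from one another by points of bounded degree.

\begin{lemma}\label{LemmaFewConj}
Suppose that $X^\circ\neq\emptyset$. Let $P,Q\in A(F)$ be such that $X-P$ and $X-Q$ each have at most $M$ conjugates. Then $[K(P-Q):K]$ is bounded.
\end{lemma}

\begin{proof}
As $X^\circ\ne\emptyset$, the stabilizer $\Stab(X)\subseteq A$ is finite, hence of bounded order. The subgroup $G'\subseteq G$ fixing both $X-P$ and $X-Q$ has index at most $M^2$. Put $D=P-Q$, so that $(X-P)+D=X-Q$. For $\tau\in G'$ we also have $(X-P)+\tau D=X-Q$, and thus $\tau D-D\in\Stab(X)$. So $D$ has at most $M^2\,\#\Stab(X)$ conjugates.
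\end{proof}

\subsection{Proof of Theorem~\ref{ThmOpen}}
Call a subset of $A(F)$ \emph{$c$-separated} if $[K(P-Q):K]>c$ for any two distinct members $P$ and $Q$. We claim that, for some bounded $c$, every $c$-separated subset of $X^\circ(F)\cap\Gamma$ has at most $c^{1+\rho}$ elements. The theorem follows by taking for $\{x_1,\dots,x_N\}$ a maximal such subset.

We prove the claim by induction on $\dim X$, for all degree bounds at once. It is clear in dimension $0$. If $Y\subseteq X$ is closed, then $X^\circ\cap Y\subseteq Y^\circ$; so we may assume that $X$ is irreducible.

Let $\Sigma\subseteq X^\circ(F)\cap\Gamma$ be finite and $c$-separated, with at least two elements. If $c$ exceeds the bound in Lemma~\ref{LemmaFewConj}, then there is at most one $P\in\Sigma$ for which $X-P$ has at most $M$ conjugates. Remove it and apply Proposition~\ref{PropDrop}. We obtain a closed $X'\subsetneq X$ of bounded degree with
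\[
\#\Sigma\le1+c_2^{1+\rho}\,\#(\Sigma\cap X'(F)),
\]
where $c_2$ is bounded. The bound on $\deg_LX'$ does not involve $c$. Let $c_3$ be the constant that the induction hypothesis gives for this degree bound. If $c\ge c_3$, then $\Sigma\cap X'(F)$ is a $c_3$-separated subset of $(X')^\circ(F)\cap\Gamma$. Hence $\#\Sigma\le1+(c_2c_3)^{1+\rho}$, and the claim holds once also $c\ge2c_2c_3$. \qed

\subsection{From Theorem~\ref{ThmOpen} to Theorem~\ref{ThmMain}}
For each $B\in\mathcal{B}$ in Lemma~\ref{LemmaQuotient}, apply Theorem~\ref{ThmOpen} to $X_B\subseteq A/B$ and $\pi_B(\Gamma)$. Lift the resulting points to $\Gamma$. Altogether we get at most $c^{1+\rho}$ points $x_i\in\Gamma$.

Let $P\in X(F)\cap\Gamma$, and choose $B$ with $\pi_B(P)\in X_B^\circ(F)$. Then $P+B\subseteq X$, and $\pi_B(P-x_i)$ has bounded degree over $K$ for some $i$. The coset $C=P-x_i+B$ is the fiber of $\pi_B$ over this point. It is therefore defined over an extension of bounded degree, and $P\in x_i+C\subseteq X$. \qed

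\subsection{Proof of Corollary~\ref{CorCurves}}
Here $X^\circ=X$, and the set $X'$ in Proposition~\ref{PropDrop} has bounded cardinality. So for all but $c^{1+\rho}$ points $P\in X(F)\cap\Gamma$, the curve $X-P$ has boundedly many conjugates. This statement is unaffected by the translation in \S\ref{SubsecReductions}, so it holds in the generality of Theorem~\ref{ThmMain}. It gives (i).

If $X$ is defined over $K$, then $\tau(X-P)=X-P$ implies $\tau P-P\in\Stab(X)$. This group lies in the abelian subvariety generated by $X-X$, so it has bounded order. This gives (ii). \qed

\section{Removing the Mordell--Weil rank (Theorem \ref{ThmRankFree})}\label{SecRankFree}

\subsection{Abelian varieties that do not descend}
The next proposition is unconditional, and $K$ is still arbitrary.

\begin{prop}\label{PropDichotomy}
For a bounded datum $(A,A_0,X,\Gamma)$, one of the following holds.
\begin{enumerate}
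\item[(i)] $A$ has a model over an extension $K'/K$ of bounded degree such that $A_0(K)\subseteq A(K')$.
\item[(ii)] $X^\circ(F)\cap\Gamma$ is covered by at most $c^{1+\rho}$ cosets of proper abelian subvarieties of bounded degree.
\end{enumerate}
\end{prop}

\begin{proof}
Let $c_0$ be as in Proposition~\ref{PropCover}. Consider polarized abelian varieties $(A',L')$ and $(A'',L'')$ of bounded dimension and degree. Say that the first \emph{dominates} the second if some abelian subvariety $H\subseteq A'\times A''$ of degree at most $c_0$ surjects onto $A''$ and meets $A''$ in a finite group.

A given $(A',L')$ dominates at most $J$ isomorphism classes, with $J$ bounded. Indeed, let $H'$ be the image of $H$ in $A'$, and let $n=\#(H\cap A'')$, which is bounded. Setting $\varphi(x)=ny$ for $(x,y)\in H$ defines a surjective homomorphism $\varphi\colon H'\to A''$ whose graph has bounded degree. Since $\varphi^*$ is injective on N\'eron--Severi groups, the class of $(A'',L'')$ is determined by $H'$, $\ker\varphi$ and the nef class $\varphi^*L''$. By Lemma~\ref{LemmaBounded}(i) and (iv), there are boundedly many such triples.

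Put $M=2mJ$.

\medskip
\noindent\textbf{Case 1:} \emph{The pairs $(\tau A,\tau L)$, for $\tau\in G$, fall into at most $M$ isomorphism classes.}
Choose a level-$4$ structure on $A$. The corresponding point of the fine moduli space has a bounded $G$-orbit. So it is rational over an extension $K'$ of bounded degree, and the universal family provides a model of $A$ over $K'$. By \S\ref{SubsecConj}, the inclusion $A_0\to A$ is defined over a further extension of bounded degree. Thus (i) holds.

\medskip
\noindent\textbf{Case 2:} \emph{There are more than $M$ classes.}
Choose $M$ elements of $G$ that give distinct classes, and draw $\tau_1,\dots,\tau_m$ from them uniformly and independently. For each $i$, the probability that $\prod_{j\ne i}\tau_jA$ dominates $\tau_iA$ is at most $J/M=1/(2m)$. So we can fix $\bt$ for which this happens for no $i$.

Let $C\in\mathcal{C}_\bt$ have direction $H$, and choose $i$ with $H\cap\tau_iA$ finite. Then $H$ does not surject onto $\tau_iA$. Hence $\tau_i^{-1}(\mathrm{pr}_iC)$ is a coset of a proper abelian subvariety of $A$ of bounded degree. By Proposition~\ref{PropCover}(i), these cosets cover $X^\circ(F)\cap\Gamma$. Thus (ii) holds.
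\end{proof}

\subsection{Counting points of bounded degree}
From now on we assume Conjecture~\ref{ConjVojta} and $[K:\Q]\le e$. We use the conjecture only through the following statement, proved in Appendix~\ref{AppVojta}.

\begin{prop}\label{PropVojta}
Assume Conjecture~\ref{ConjVojta}. Let $(A,L)$ have bounded dimension and degree, and suppose that $A$ is defined over a number field $K$ of bounded degree.
\begin{enumerate}
\item[(i)] If $V\subseteq A$ is a closed subset over $F$ of bounded degree, then $V(F)\cap A(K)$ is covered by boundedly many cosets contained in $V$.
\item[(ii)] The torsion subgroup of $A(K)$ has bounded exponent.
\end{enumerate}
\end{prop}

\begin{lemma}\label{LemmaSmallDegree}
Let $(A,A,X,\Gamma)$ be a bounded datum, and let $r$ be a bounded integer. Then at most $c^{1+\rho}$ points of $X^\circ(F)\cap\Gamma$ have degree at most $r$ over $K$.
\end{lemma}

\begin{proof}
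Let $\mathcal{D}$ be the set of these points. Choose at most $\rho$ of them whose images span the image of $\mathcal{D}$ in $(A(F)/A(K))\otimes\Q$. Let $E/K$ be the Galois closure of the field they generate.

The group $\Gal(E/K)$ has order at most $r!^{\rho}$, so it is generated by at most $\rho\log_2r!$ elements. Each of its subgroups of index at most $r$ is the stabilizer of $1$ for some action on $\{1,\dots,r\}$. Therefore $E/K$ has at most $r!^{\rho\log_2r!}\le c^{\rho}$ intermediate fields of degree at most $r$.

Let $D\in\mathcal{D}$. Its class in $A(\overline K)\otimes\Q$ is fixed by $\Gal(\overline K/E)$. So the stabilizer of this class corresponds to a field $K_D\subseteq E\cap K(D)$, which is one of the intermediate fields just counted. The conjugates of $D$ over $K_D$ differ from $D$ by torsion points. Hence
\[
[K(D):K_D]\,D-\operatorname{Tr}_{K(D)/K_D}D
\]
is a torsion point of $A(K(D))$. By Proposition~\ref{PropVojta}(ii), there is a bounded integer $n\ge1$, independent of $D$, with $nD\in A(K_D)$.

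The set $Z=[n](X^\circ)$ has bounded complexity. It is dense in no positive-dimensional coset $C$, for otherwise $X^\circ$ would be dense in a component of $[n]^{-1}C$. By Proposition~\ref{PropVojta}(i) and Lemma~\ref{LemmaConstructible}, the set $Z\cap A(K_D)$ has bounded cardinality. So $nD$ takes at most $c^{1+\rho}$ values, and each value comes from at most $n^{2g}$ points $D$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmRankFree}}
We first show, by induction on $\dim A$, that every bounded datum satisfies
\begin{equation}\label{EqCount}
\#X^\circ(F)\cap\Gamma\le c^{1+\rho}.
\end{equation}
This is clear for $A=0$. In general we apply Proposition~\ref{PropDichotomy}.

In case (i), we replace $K$ by $K'$ and $A_0$ by $A$, which does not increase $\rho$. Theorem~\ref{ThmOpen} provides at most $c^{1+\rho}$ points $x_i\in\Gamma$. Lemma~\ref{LemmaSmallDegree}, applied to each $X-x_i$, then gives \eqref{EqCount}.

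In case (ii), each of the cosets that meets $\Gamma$ can be written as $x+A'$ with $x\in\Gamma$. The induction hypothesis, applied to the data \eqref{EqSubdatum}, gives \eqref{EqCount}.

Finally, apply \eqref{EqCount} to the quotient data of Lemma~\ref{LemmaQuotient}. The cosets $\pi_B^{-1}(z)$, for $B\in\mathcal{B}$ and $z\in X_B^\circ(F)\cap\pi_B(\Gamma)$, lie in $X$ and cover $X(F)\cap\Gamma$. There are at most $c^{1+\rho}$ of them, and $\rho=\rk\Gamma-\rk(\Gamma\cap A_0(K))$. \qed

\appendix

\section{Two consequences of Vojta's conjecture}\label{AppVojta}

We prove Proposition~\ref{PropVojta} for completeness, and claim no novelty for it. Part (i) is the argument of \cite{CHM97,AV96}. For other deductions of torsion bounds from conjectures of Vojta or Szpiro type, see \cite{AVA17,GG26}.

Both parts use \cite[Lem.~4.3]{GGK}, which states the following. Let $V$ be an irreducible projective variety, let $Z\subsetneq V^n$ be closed, and let $\Sigma$ be a set of points with $\Sigma^n\subseteq Z$. Then $\Sigma$ lies in a proper closed subset of $V$ whose degree is bounded in terms of $n$, $\dim V$, $\deg V$ and $\deg Z$.

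\subsection{Rational points}
After enlarging $K$ and doubling the class of $L$, we may assume that $L$ is defined over $K$. The Weil restriction $R=\operatorname{Res}_{K/\Q}A$ has bounded dimension and degree. The projection $R_F\to A$ maps $R(\Q)$ onto $A(K)$ and cosets to cosets. Replacing $V$ by its preimage, we may assume $K=\Q$.

By induction on $\dim V$, it suffices to prove the following: if $V$ is irreducible and not a coset, then $V(F)\cap A(\Q)$ lies in a proper closed subset of $V$ of bounded degree. If $\tau V\ne V$ for some $\tau\in\Aut(F/\Q)$, we take $V\cap\tau V$.

Otherwise $V$ is defined over $\Q$. By the theory of Hilbert schemes, $V\subseteq A$ is then the fiber, at a rational point, of one of finitely many families $\cV\subseteq\cA\to S$ over $\Q$ whose geometric fibers are irreducible and not cosets. By Noetherian induction we may assume that $S$ is irreducible with dense rational points, and we may shrink $S$.

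By Ueno's theorem \cite[Thm.~10.9]{Uen75}, the quotient of the generic fiber of $\cV$ by the identity component of its stabilizer is of general type. It has positive dimension. The main theorem of \cite{Abr97} says that some fibered power of a family of such varieties dominates a positive-dimensional variety of general type. So some fibered power $\cV^{[n]}$ does too, over a number field.

Conjecture~\ref{ConjVojta} with $r=1$ implies that rational points on a positive-dimensional variety of general type are not dense. Hence $\cV^{[n]}(\Q)$ lies in a proper closed subset $Z$. After shrinking $S$, every $Z_s$ is a proper subset of $\cV_s^n$ of bounded degree. The lemma recalled above finishes the proof of (i). \qed

\subsection{Torsion points}
We argue by induction on $\dim A\ge1$. After an isogeny and a field extension, both of bounded degree, we may assume that $A$ is principally polarized, that its endomorphisms are defined over $K$, and that it has a level-$4$ structure over $K$. Thus $A=\cA_s$ for a point $s$ of bounded degree on the fine moduli space. Put $T=A(K)_{\mathrm{tors}}$.

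It is enough to show that $T$ lies in a closed subset $V\subsetneq A$ of bounded degree. Indeed, $\bigcap_{t\in T}(V+t)$ is then non-empty, stable under $T$, and cut out by forms of bounded degree. Its stabilizer is a proper algebraic subgroup of bounded degree containing $T$, and the induction hypothesis applies to the identity component.

By Noetherian induction, we may restrict $s$ to a smooth irreducible locally closed subvariety $S$ of the moduli space, defined over a number field $k$, and we may shrink $S$. If $S$ is a point, the assertion follows from Northcott's theorem. So let $\dim S>0$.

Choose a smooth projective compactification $\overline S$ that maps to the Satake compactification. Let $\lambda$ be the pull-back to $\overline S$ of the ample Hodge line bundle, and let $h\ge1$ be a height for $\lambda$. For $n\ge1$, choose a smooth projective compactification $W$ of $\cA_S^{[n]}$ with a morphism $\pi\colon W\to\overline S$.

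On $\cA_S^{[n]}$ we have $K_W=\pi^*(K_{\overline S}+n\lambda)$. Let $\eta$ and $\alpha$ be local generators of $K_{\overline S}$ and $\lambda$. The squared $L^2$-norm of the top form $\eta\otimes\alpha^{\otimes n}$ is a constant times $\int\|\alpha\|^{2n}|\eta|^2$. This integral is locally finite, because the Hodge metric has logarithmic singularities \cite{Fal83}. So the form extends holomorphically across the boundary of $W$. It follows that
\begin{equation}\label{EqCanonical}
h_{K_W}(x)\ge(n-C_1)\,h(s)-O(1)\qquad\text{for }x\in\cA_s^n(\Qbar),
\end{equation}
with $C_1$ independent of $n$.

Now let $x\in T^n$. In a fixed projective embedding of $\cA_S$, the torsion points of $\cA_s$ have height $O(h(s))$, by the Silverman--Tate comparison of the naive and canonical heights \cite[Thm.~A.1]{DGH21}. So $h_H(x)\le C(n)\,h(s)$ for a fixed ample class $H$ on $W$.

The degree of $k(x)$ is at most some $r$ independent of $n$. Hence $k(x)$ is generated by at most $r$ of the $n$ coordinates of $x$. A point of bounded degree has logarithmic discriminant at most linear in its height \cite[Thm.~2]{Sil84}, and $\mathrm{d}$ is subadditive under composita. Therefore $\mathrm{d}(x)\le C_2\,h(s)$, with $C_2$ independent of $n$.

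Take $n\ge C_1+C_2+2$ and $\varepsilon=1/C(n)$, and let $Z$ be the exceptional set in Conjecture~\ref{ConjVojta}. By \eqref{EqCanonical}, either $T^n\subseteq Z$ or $h(s)$ is bounded. The second alternative holds for only finitely many $s$, which we remove from $S$. After shrinking $S$ further, every $Z_s$ is a proper subset of $\cA_s^n$ of bounded degree. The lemma recalled above now provides $V$. This proves (ii). \qed

\end{document}
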